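\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}
\newcommand{\jn}{\langle\nabla\rangle}
\newcommand{\jx}{\langle\nabla_x\rangle}
\newcommand{\jy}{\langle\nabla_y\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sxy}{\mathcal S_{x,y}}
\newcommand{\bS}{\mathbf S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\Vh}{|V|^{1/2}}

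\begin{document}
\title[Global estimates for HFB with large potentials]{Global uniform in $N$ estimates for the Hartree--Fock--Bogoliubov system in the Gross--Pitaevskii regime with large potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hartree--Fock--Bogoliubov, Gross--Pitaevskii, scattering length}
\subjclass[2010]{35Q55, 81V70}

\begin{abstract}
We study the bosonic Hartree--Fock--Bogoliubov system in $\R^3$ with the critically scaled interaction $N^2v(N(x-y))$. Huang obtained global in time Strichartz bounds, uniform in $N$, when $v$ is small, radial and nonincreasing. We allow any even Schwartz potential without two-body bound states or a zero energy resonance. We show that such bounds hold at every level of kinetic energy, for all large $N$, if and only if the scattering length of $v$ is nonnegative. This includes every $v\ge0$. The bounds carry the largest number of derivatives possible for finite energy data. We also prove convergence to the Gross--Pitaevskii equation, uniformly in time.
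\end{abstract}
\maketitle

\section{Introduction}

In the Gross--Pitaevskii regime, the dynamics of $N$ bosons in $\R^3$ is generated by
\[
-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V(x_i-x_j),\qquad V(x)=V_N(x)=N^3v(Nx).
\]
Erd\H os, Schlein and Yau \cite{ESY} proved that for $v\ge0$ a condensate evolves, as $N\to\infty$, according to
\begin{equation}\label{GP}
i\partial_t\varphi=-\Delta\varphi+8\pi a|\varphi|^2\varphi,
\end{equation}
where $a$ is the scattering length of $v$. See \cite{BdOS} for a rate of convergence, and \cite{JP} for a class of potentials with a negative part.

The Hartree--Fock--Bogoliubov (HFB) system is a finer model, in which the condensate $\phi(t,x)$ is coupled to a symmetric pair excitation kernel $k(t,x,y)$. For its derivation see \cite{GM13,GM17,BBCFS}. We identify kernels with operators, write $f^T(x,y)=f(y,x)$ and $f^*=\bar f^T$, and denote composition by juxtaposition. The exception is that a function of $x-y$, such as $V$, acts on kernels by pointwise multiplication. With $\sh(k)=k+\frac1{3!}k\bar kk+\cdots$, set
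\[
\Gamma_c=\phi\otimes\bar\phi,\quad \Lambda_c=\phi\otimes\phi,\quad
\Gamma_p=\frac1N\sh(k)\overline{\sh(k)},\quad \Lambda_p=\frac1{2N}\sh(2k),
\]
and $\Gamma=\Gamma_c+\Gamma_p$, $\Lambda=\Lambda_c+\Lambda_p$, $\rho(t,x)=\Gamma(t,x,x)$. Our $\Gamma$ is the complex conjugate of the one in \cite{CGMZ,H}, which changes none of the norms below. In terms of
\[
U=V*\rho+V\Gamma,\qquad h=-\Delta+U,\qquad K=V\Lambda,
\]
the system is
\begin{equation}\label{HFB}
\begin{aligned}
i\partial_t\phi&=h\phi+K\bar\phi-2(V*|\phi|^2)\phi,\\
i\partial_t\Gamma_p&=h\Gamma_p-\Gamma_ph+K\bar\Lambda_p-\Lambda_p\bar K,\\
i\partial_t\Lambda_p&=h\Lambda_p+\Lambda_p\bar h+K\bar\Gamma_p+\Gamma_pK+N^{-1}K.
\end{aligned}
\end{equation}
It conserves the mass $\tr\Gamma$ and the energy (see \cite{GM13,BBCFS})
\begin{equation}\label{energy}
\begin{gathered}
E=\tr(-\Delta\Gamma)+\frac12\iint V(x-y)\rho_2(x,y)\,dx\,dy,\\
\rho_2=\rho(x)\rho(y)+|\Gamma(x,y)|^2+|\Lambda(x,y)|^2-2|\phi(x)|^2|\phi(y)|^2.
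\end{gathered}
\end{equation}
Expanding $\Gamma$ and using $|\Gamma_p(x,y)|^2\le\Gamma_p(x,x)\Gamma_p(y,y)$, one finds
\begin{equation}\label{rho2}
0\le\rho_2-|\Lambda|^2\le2\rho(x)\rho(y).
\end{equation}

We measure solutions in the norms
\[
\|f\|_{\cS}=\sup_{\frac2p+\frac3q=\frac32,\ 2\le p\le\infty}\|f\|_{L^p_tL^q_xL^2_y},\qquad
\|f\|_{\Sxy}=\|f\|_{\cS}+\|f^T\|_{\cS}.
\]
For functions of $(t,x)$ the $L^2_y$ norm is omitted. In the theorems of this section $t$ ranges over $[0,\infty)$. Negative times follow by complex conjugation.

For the subcritical potentials $N^{3\beta}v(N^\beta x)$, $\beta<1$, bounds uniform in $N$ were proved locally in time by Grillakis and Machedon \cite{GM19}. Chong, Grillakis, Machedon and Zhao \cite{CGMZ} treated radial nonincreasing $v$ and $\beta\le1$. They proved an interaction Morawetz estimate and, for more regular data, a uniform bound for $|\nabla_x|^\alpha|\nabla_y|^\alpha\Lambda$ in $L^\infty_tL^2$ with some $\alpha>\frac12$. Chong, Dong, Grillakis, Machedon and Zhao \cite{CDGMZ} obtained global bounds in $\Sxy$ for $\beta<1$ and data with a small pair part. The critical case $\beta=1$ is due to Huang \cite[Theorem 1.1]{H}, who showed that data with mass and energy at most $C_0$ satisfy
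\begin{equation}\label{Huang}
\|\jx^{1/2}\jy^{1/2}\Lambda\|_{\Sxy}+\|\jx^{1/2}\jy^{1/2}\Gamma\|_{\Sxy}\le C.
\end{equation}
There $v\ge0$ is radial and nonincreasing, $\hat v$ is supported in the unit ball, and $v$ is small in terms of $C_0$. We know of no later improvement of this result.

Throughout this paper $v$ is a real, even Schwartz function such that, for some $\varepsilon>0$,
\begin{equation}\label{vcond}
\int2|\nabla f|^2+v|f|^2\,dx\ge2\varepsilon\int|\nabla f|^2\,dx,\qquad f\in\dot H^1(\R^3).
\end{equation}
This excludes bound states and a zero energy resonance of $-2\Delta+v$. By the Lax--Milgram theorem there is a unique $\psi\in1+\dot H^1$ with $(-2\Delta+v)\psi=0$. It satisfies $\psi+(-2\Delta)^{-1}(v\psi)=1$, so it is bounded. Define the scattering length $a$ and the number $b$ by
\[
8\pi a=\int v\psi=\int2|\nabla\psi|^2+v\psi^2,\qquad b=\int v.
\]
Since $b-8\pi a$ is the left side of \eqref{vcond} at $f=1-\psi$, we have $b\ge8\pi a$. Every $v\ge0$ satisfies \eqref{vcond} and has $a\ge0$.

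Our only assumption on the data is
\begin{equation}\label{data}
\tr\big((1-\Delta)\Gamma(0)\big)\le C_0.
\end{equation}
When $v\ge0$ this follows from bounds on the mass and energy, by \eqref{rho2}. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{vcond} and $a\ge0$. There are $N_0$ and $C$, depending only on $v$ and $C_0$, such that for $N\ge N_0$ every solution of \eqref{HFB} satisfying \eqref{data} obeys
\begin{equation}\label{mainest}
\|\jx\Lambda\|_{\Sxy}+\|\jy\Lambda\|_{\Sxy}+\|\jx\jy\Gamma\|_{\Sxy}+\|\jx\Gamma^{1/2}\|_{\cS}\le C.
\end{equation}
Here $\Gamma^{1/2}$ is the operator square root. The same bound holds for $(\Lambda_c,\Gamma_c)$ and for $(\Lambda_p,\Gamma_p)$, and $\|\jn\phi\|_{\cS}\le C$. If $v$ is radial and nonincreasing, one can take $N_0=1$.
\end{theorem}

The condition on the scattering length is necessary.

\begin{theorem}\label{converse}
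Assume \eqref{vcond} and $a<0$. There is a Schwartz function $\phi_0$ with $\|\phi_0\|_2=1$ such that, for the solutions with $\phi(0)=\phi_0$ and $k(0)=0$, both $\|\Lambda\|_{\Sxy}$ and $\|\Gamma\|_{\Sxy}$ tend to infinity as $N\to\infty$.
\end{theorem}

We also control the pair excitations and identify the limit of the condensate.

\begin{theorem}\label{limit}
In the setting of Theorem \ref{main}, let $\varphi$ solve \eqref{GP} with $\varphi(0)=\phi(0)$. Then
\begin{gather}
\|\sh(2k)\|_{\Sxy}+\|\sh(k)\overline{\sh(k)}\|_{\Sxy}\le C\big(1+\|\sh(k(0))\|_2^2\big),\label{shest}\\
\|\phi-\varphi\|_{\cS}+\|\Gamma_p^{1/2}\|_{\cS}\le CN^{-1/2}\big(1+\|\sh(k(0))\|_2\big).\label{GPest}
\end{gather}
\end{theorem}

\begin{remark}
For $0\le\alpha\le1$, the symbol $\langle\xi\rangle^\alpha\langle\eta\rangle^{1-\alpha}/(\langle\xi\rangle+\langle\eta\rangle)$ satisfies Mikhlin's condition in each variable, uniformly in the other. By the Hilbert space valued multiplier theorem, \eqref{mainest} therefore bounds $\jx^\alpha\jy^{1-\alpha}\Lambda$ in $\Sxy$. So Theorem \ref{main} contains \eqref{Huang}, and \eqref{shest} extends \cite[Theorem 1.2]{H}.

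In Section 8 we show that no more derivatives can be added, and that for some of our potentials $N_0$ must depend on $C_0$. We do not know whether $N_0=1$ works for every $v\ge0$. Potentials violating \eqref{vcond} are not treated here.
\end{remark}

Let us describe the difficulties. Smallness enters \cite{H} twice: to treat $N^{-1}V$ as a perturbation, and to close a nonlinear bootstrap. We estimate $\Vh\Lambda$ in $L^2$ in place of the collapsing norms used there. In this norm the potential is removed by inverting a Birman--Schwinger operator, in the spirit of Kato's smoothing theory \cite{K66}. We then factor $\Gamma_p$ and $\Lambda_p$ through the coefficients of the Bogoliubov transformation. (For dispersive estimates on such coefficients in the mean field scaling, see \cite{NRS}.) Given a space-time bound on $\rho$, all remaining estimates become linear and can be iterated over finitely many time intervals, as in \cite{CGMZ}.

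For radial nonincreasing $v$, the bound on $\rho$ is the Morawetz estimate of \cite{CGMZ}. For other potentials the Morawetz identity has no sign. We instead compare \eqref{HFB} with a limiting cubic system which has two coupling constants, $b$ and $8\pi a$, and is defocusing when $a\ge0$.

The paper is organized as follows. The linear estimates are stated in Section 2 and proved in Sections 3 and 4. Sections 5 and 6 treat the nonlinear system, assuming a bound on $\rho$. Section 7 supplies that bound and completes the proofs of Theorems \ref{main} and \ref{limit}. Section 8 contains the proof of Theorem \ref{converse} and the other examples.

\section{Notation and statement of the main linear estimates}

We use the coordinates $X=(x+y)/2$ and $z=x-y$, so that $\nabla_X=\nabla_x+\nabla_y$, and write
\[
G[z](X)=G(X+z/2,X-z/2).
\]
For fixed $z$, the $L^2$ norms in $X$, in $x$ and in $y$ coincide. We write $\|\cdot\|_2$ for the $L^2$ norm in all space variables, and
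\[
|f|_q=\|f\|_{L^q_xL^2_y},\qquad |f|_{1,q}=|\jx f|_q\sim|f|_q+|\nabla_xf|_q\quad(1<q<\infty).
\]
Note that $|fG|_q\le|f|_q\|G\|_{op}$. Time norms are taken over $I=[0,T]$ unless stated otherwise, and $\cS'=L^{8/5}_tL^{4/3}_xL^2_y$. Implicit constants may depend on $v$, but never on $N\ge1$ or $T$. \emph{Smooth} means continuous in time with values in every $H^n$.

The letters $\lambda,\mu$ denote dyadic numbers $1,2,4,\dots$. The Littlewood--Paley projections in the indicated variable are $P^x_\lambda,P^y_\lambda,P^X_\lambda$, with $P_1$ carrying all low frequencies. Let
\[
H_0=-\Delta_x-\Delta_y=-\tfrac12\Delta_X-2\Delta_z,\qquad\bS=i\partial_t-H_0,\qquad W=N^{-1}V,
\]
and let $\bS^{-1}G=-i\int_0^te^{-i(t-t')H_0}G(t')\,dt'$. Finally, define the multiplier
\[
A=\big(\jn^{-1}+N^{-1/2}\big)^{-1}\le\min(\jn,N^{1/2}).
\]
By Mikhlin's theorem, $A_x\jx^{-1}$ and $N^{-1/2}A_x$ are bounded on $L^{4/3}_xL^2_y$, uniformly in $N$.

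Consider a smooth symmetric solution of
\begin{equation}\label{lin}
\bS\Lambda=W\Lambda+F+F^T
\end{equation}
with smooth $F$, and put
\begin{equation}\label{defs}
\begin{gathered}
g=\Vh\Lambda,\qquad Z=\bS^{-1}(V\Lambda),\qquad\Lambda^\circ=\Lambda-N^{-1}Z,\qquad M=\|g\|_{L^\infty_tL^2},\\
Y=\|\jx A_y\Lambda(0)\|_2+\|\jx A_yF\|_{\cS'}+\|A_x\jy F\|_{\cS'}.
\end{gathered}
\end{equation}
Thus $\Lambda^\circ$ solves \eqref{lin} with the potential removed, and has the same data as $\Lambda$.

\begin{theorem}\label{linear}
If $v$ satisfies \eqref{vcond}, then
\begin{align}
\|g\|_{L^2_tL^2}&\ls\|A_y\Lambda(0)\|_2+\|A_yF\|_{\cS'}\ls Y,\label{L1}\\
\|\nabla_Xg\|_{L^2_tL^2}&\ls Y,\label{L2}\\
\|Z\|_{\Sxy}+N^{-1/2}\|\jx Z\|_{\Sxy}&\ls Y+M.\label{L3}
\end{align}
Moreover,
\begin{equation}\label{L4}
\Big\|\int V(z)\big(\Lambda[z]-\psi(Nz)\Lambda^\circ[z]\big)\,dz\Big\|_{L^2_tL^2_X}\ls N^{-1/2}(Y+M).
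\end{equation}
\end{theorem}

In the application $M$ is controlled by the energy. The scattering length enters through \eqref{L4}.

\section{Preliminary estimates for the free Schr\"odinger equation}

If $(i\partial_t+\Delta_x)f=G$, where $f(t,x)$ takes values in a Hilbert space such as $L^2_y$, then
\begin{align}
\|f\|_{\cS}&\ls\|f(0)\|_2+\|G\|_{\cS'},\label{S1}\\
\|f\|_{L^8_tL^4_xL^2_y}&\ls\|\jx f(0)\|_2+\|G\|_{L^{8/3}_tL^{4/3}_xL^2_y}.\label{S2}
\end{align}
The first is the Strichartz estimate \cite{KT} combined with Minkowski's inequality. The homogeneous part of \eqref{S2} follows from it by Sobolev embedding. The inhomogeneous part follows from $|e^{it\Delta_x}f|_4\ls|t|^{-3/4}|f|_{4/3}$ and fractional integration in $t$.

In $6+1$ dimensions we use the following known result.

\begin{theorem}[{\cite[Theorems 2.4 and 2.5]{CGMZ}}]\label{Str}
If $\bS f=G_1+G_2^T+G_3$, then
\[
\|f\|_{\Sxy}+\|f\|_{L^2_tL^6_zL^2_X}\ls\|f(0)\|_2+\|G_1\|_{\cS'}+\|G_2\|_{\cS'}+\|G_3\|_{L^2_tL^{6/5}_zL^2_X}.
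\]
\end{theorem}

The next lemma is a variant of the Sobolev estimates at an angle from \cite{CDGMZ}.

\begin{lemma}\label{sob}
The following estimates hold, as do those with $x$ and $y$ exchanged:
\[
|f|_6\ls\|\nabla_Xf\|_2,\qquad\|f\|_{L^\infty_zL^2_X}\ls\|\jy f\|_{L^6_zL^2_X},
\]
\[
\|\Vh f\|_2\ls\|A_yf\|_{L^6_zL^2_X}\ls\|\nabla_xA_yf\|_2.
\]
\end{lemma}

\begin{proof}
The first and last inequalities are Minkowski's and Sobolev's inequalities in the coordinates $(x,z)$ and $(z,y)$, respectively. In the coordinates $(x,z)$, the operator $\jy^{-1}$ is convolution in $z$ with an $L^{6/5}$ function, which gives the second. For the third, write $f=\jy^{-1}A_yf+N^{-1/2}A_yf$ and use H\"older's inequality in $z$, with $\|V\|_1=\|v\|_1$ and $\|W\|_{3/2}=\|v\|_{3/2}$.
\end{proof}

We measure regularity in time by
\[
\omega(g,\delta)=\sup_{0<\delta'\le\min(\delta,T)}\|g(\cdot+\delta')-g\|_{L^2((0,T-\delta');L^2)}.
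\]

\begin{lemma}\label{free}
Write $\|f\|_{\cY}=\|f(0)\|_2+\|\bS f\|_{\cS'}$. For smooth $f$ we have $\|\Vh f\|_{L^2_tL^2}\ls\min(\|A_xf\|_{\cY},\|A_yf\|_{\cY})$, and
\[
\|\nabla_X\Vh f\|_{L^2_tL^2}+\Big(\sum_\lambda\lambda^2\omega(\Vh f,\lambda^{-2})^2\Big)^{1/2}\ls\|\jx A_yf\|_{\cY}+\|A_x\jy f\|_{\cY}.
\]
\end{lemma}

\begin{proof}
The first estimate follows from Lemma \ref{sob} and Theorem \ref{Str}. For the second, write $f=\sum_\mu f_\mu$, where
\[
\begin{gathered}
f_\mu=P^x_\mu P^y_{\le\mu}f+P^x_{<\mu}P^y_\mu f,\\
d_\mu=\|P^x_\mu\jx A_yf\|_{\cY}+\|P^y_\mu A_x\jy f\|_{\cY}.
\end{gathered}
\]
All exponents in $\cS'$ lie in $(1,2]$. So Minkowski's inequality and the square function estimate bound $\|d_\mu\|_{\ell^2}$ by the right side of the claim.

We estimate the first half of $f_\mu$ using $A_y$ and the second using $A_x$. The first part of the lemma gives
\[
\|\Vh f_\mu\|_{L^2_tL^2}\ls\mu^{-1}d_\mu,\qquad\|\Vh H_0f_\mu\|_{L^2_tL^2}\ls\mu d_\mu.
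\]
Lemma \ref{sob} and Bernstein's inequality from $L^{4/3}_x$ to $L^2_x$ give
\[
\|\Vh\bS f_\mu\|_{L^{8/5}_tL^2}\ls\mu^{3/4}d_\mu.
\]
Now integrate $i\partial_tf_\mu=H_0f_\mu+\bS f_\mu$ over $[t,t+\delta']$ and use Young's inequality in $t$. We get
\[
\omega(\Vh f_\mu,\delta)\ls\min\big(\mu^{-1},\ \delta\mu+\delta^{7/8}\mu^{3/4}\big)d_\mu.
\]
Also $P^X_\lambda$ commutes with $\Vh$, and $P^X_\lambda f_\mu=0$ unless $\lambda\ls\mu$. Hence
\[
\lambda\|P^X_\lambda\Vh f_\mu\|_{L^2_tL^2}+\lambda\,\omega(\Vh f_\mu,\lambda^{-2})\ls\min(\lambda/\mu,\mu/\lambda)^{3/4}d_\mu.
\]
Schur's test finishes the proof.
\end{proof}

We shall also use a standard form of Gronwall's inequality.

\begin{lemma}\label{gron}
Let $\cZ:I\to[0,\infty)$ and let $j$ range over a finite set. Let $\frac1p=\frac1{p_j}+\frac1{q_j}\le1$ with $q_j<\infty$, and $\sum_j\|c_j\|_{L^{q_j}(I)}\le C_*$. Suppose that for all $t\in I$,
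\[
\|f_j\|_{L^{p_j}(0,t)}\le\cZ(t),\qquad\cZ(t)\le\eta+\sum_j\|c_jf_j\|_{L^p(0,t)}.
\]
Then $\cZ(T)\le C\eta$, where $C$ depends only on $C_*$ and the exponents.
\end{lemma}

\begin{proof}
Cut $I$ into boundedly many intervals $[t_{n-1},t_n]$ on which $\sum_j\|c_j\|_{L^{q_j}}\le\frac12$. By H\"older's inequality, $\cZ(t_n)\le\eta+\frac12\sum_{l=1}^n\cZ(t_l)$. By induction, $\cZ(t_n)\le2^n\eta$.
\end{proof}

\section{Proof of Theorem \ref{linear}}

Factor $W=W_1W_2$ with $W_1=|W|^{1/2}$ and $W_2=\sgn(W)|W|^{1/2}$. Factor $V=V_1V_2$ and $v=v_1v_2$ in the same way. Let $\cB=-W_1\bS^{-1}W_2$ and $g^\circ=\Vh\Lambda^\circ$. Duhamel's formula gives
\begin{equation}\label{BSeq}
(1+\cB)g=g^\circ\quad\text{on }I.
\end{equation}

\begin{lemma}\label{BS}
For every $T'>0$ we have $\|G\|_{L^2((0,T');L^2)}\ls\|(1+\cB)G\|_{L^2((0,T');L^2)}$.
\end{lemma}

\begin{proof}
Take the Fourier--Laplace transform in $t$, with dual variable $\tau$, $\im\tau>0$, and the Fourier transform in $X$, with dual variable $\Xi$. After the unitary dilation $z\mapsto z/N$, the operator $\cB$ becomes the operator $B(\zeta)$ on $L^2(\R^3)$ with kernel
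\begin{equation}\label{Bzeta}
v_1(z)\frac{e^{i\zeta|z-z'|}}{8\pi|z-z'|}v_2(z'),\qquad2N^2\zeta^2=\tau-\tfrac12|\Xi|^2,\quad\im\zeta>0.
\end{equation}
The family $B(\zeta)$ does not depend on $N$. It is continuous in Hilbert--Schmidt norm on $\im\zeta\ge0$, and $\|B(\zeta)\|_{op}\to0$ as $|\zeta|\to\infty$ by the high energy resolvent estimate \cite[Appendix A]{Ag}.

A nonzero element $e$ of the kernel of $1+B(\zeta)$ gives a nonzero solution $f=\frac{e^{i\zeta|\cdot|}}{8\pi|\cdot|}*(v_2e)$ of $(-2\Delta+v)f=2\zeta^2f$. If $\im\zeta>0$, then $f\in H^2$, which contradicts $-2\Delta+v\ge0$. If $\zeta=0$, then $f\in\dot H^1$, which contradicts \eqref{vcond}. If $\zeta\ne0$ is real, then $f$ is purely outgoing or purely incoming. For a real short range potential such a solution lies in $L^2$ \cite[Sections 3 and 4]{Ag}, and there are no positive eigenvalues \cite{K59}. By the Fredholm alternative and continuity, $(1+B(\zeta))^{-1}$ is therefore uniformly bounded on $\im\zeta\ge0$.

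Let $G_0=1_{[0,T']}(1+\cB)G$. The Volterra equation $(1+\cB)G_1=G_0$ on $[0,\infty)$ has the unique solution
\[
G_1(t)=G_0(t)-iW_1\int_0^te^{-i(t-t')(H_0+W)}W_2G_0(t')\,dt'.
\]
It equals $G$ on $[0,T']$ and is bounded in $L^2$ for $t>T'$. Plancherel's theorem gives $\|e^{-\eta t}G_1\|_{L^2_tL^2}\ls\|e^{-\eta t}G_0\|_{L^2_tL^2}$ on $[0,\infty)$, uniformly in $\eta>0$. Let $\eta\to0$.
\end{proof}

\noindent\textbf{Step 1: proof of \eqref{L1} and \eqref{L2}.}
We have $\Lambda^\circ=f+f^T$, where $\bS f=F$ and $f(0)=\frac12\Lambda(0)$. Since $V$ is even, Lemma \ref{free} gives \eqref{L1} and \eqref{L2} for $g^\circ$. It also gives
\[
\|\epsilon_\lambda\|_{\ell^2}\ls Y,\qquad\text{where }\epsilon_\lambda=\lambda\,\omega(g^\circ,\lambda^{-2}).
\]
Since $\nabla_X$ commutes with $\cB$, the bounds for $g$ follow from \eqref{BSeq} and Lemma \ref{BS}.

\medskip
\noindent\textbf{Step 2: regularity of $g$ in time.}
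Write $D_\delta g=g(\cdot+\delta)-g$. On $[0,T-\delta]$, equation \eqref{BSeq} gives
\[
(1+\cB)D_\delta g=D_\delta g^\circ+W_1e^{-itH_0}G_\delta,\qquad G_\delta=(\bS^{-1}W_2g)(\delta).
\]
We have $\|W_j\|_3\ls1$ and $\|W_j\|_\infty\ls N$. By Theorem \ref{Str}, the last term is $O(\|G_\delta\|_2)$ in $L^2_tL^2$, and $\|G_\delta\|_2\ls\delta^{1/2}M$. Unitarity of $e^{-itH_0}$ also gives $\|G_\delta\|_2\ls N\delta M$. So Lemma \ref{BS} yields
\begin{equation}\label{mod}
\lambda\,\omega(g,\lambda^{-2})\ls\epsilon_\lambda+\min(1,N/\lambda)M.
\end{equation}

Next we average $g$ in time without leaving $I$. With $\delta=\min(\lambda^{-2},T)$ and $\vartheta=1-\delta/T$, set
\[
g_\lambda(t)=\frac1\delta\int_{\vartheta t}^{\vartheta t+\delta}g(t')\,dt'.
\]
The interval of integration lies in $I$ and contains $t$. Also $\partial_tg_\lambda(t)=\vartheta\delta^{-1}D_\delta g(\vartheta t)$, which vanishes if $\delta=T$. Therefore
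\begin{equation}\label{avg}
\begin{gathered}
\|g-g_\lambda\|_{L^2_tL^2}+\lambda^{-2}\|\partial_tg_\lambda\|_{L^2_tL^2}\ls\omega(g,\lambda^{-2}),\\
\|g_\lambda\|_{L^\infty_tL^2}+\|\nabla_Xg_\lambda\|_{L^2_tL^2}\ls Y+M.
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 3: proof of \eqref{L3}.}
We split $Z=\bS^{-1}(V_2g)$ into an elliptic part and a dispersive part. This idea comes from \cite[Proposition 4.7]{CDGMZ} and \cite[Theorem 3.2]{H}.

For fixed $x$, the projection $P_\lambda=P^y_\lambda$ is a convolution in $z$. Since $\|V_2\|_2\ls1$, $\|V_2\|_3\ls N^{1/2}$ and $\|V_2\|_\infty\ls N^{3/2}$, the inequalities of H\"older and Young give
\begin{equation}\label{bern}
\begin{aligned}
\|P_\lambda V_2G\|_{L^{6/5}_zL^2_X}&\ls\min(\lambda,N)^{1/2}\|G\|_2,\\
\|P_\lambda V_2G\|_2&\ls\min(\lambda,N)^{3/2}\|G\|_2.
\end{aligned}
\end{equation}
In particular $\|P_1Z\|_{\cS}\ls Y$ by Theorem \ref{Str}.

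Let $\lambda\ge2$. On the range of $P_\lambda$, the operator $H_0^{-1}=\int_0^\infty e^{-t'H_0}dt'$ is convolution with a kernel of norm $O(\lambda^{-2})$ in $L^1(\R^6)$. Put $E_\lambda=-H_0^{-1}P_\lambda V_2g_\lambda$. By Lemma \ref{sob}, \eqref{avg} and \eqref{bern},
\[
\|E_\lambda\|_{\cS}\ls\|E_\lambda\|_{L^\infty_tL^2}+\|\nabla_XE_\lambda\|_{L^2_tL^2}\ls\lambda^{-2}\min(\lambda,N)^{3/2}(Y+M).
\]
The remainder has data $-E_\lambda(0)$ and solves
\[
\bS(P_\lambda Z-E_\lambda)=P_\lambda V_2(g-g_\lambda)+iH_0^{-1}P_\lambda V_2\partial_tg_\lambda.
\]
The right side is $O(\min(\lambda,N)^{1/2}\omega(g,\lambda^{-2}))$ in $L^2_tL^{6/5}_zL^2_X$. Theorem \ref{Str} and \eqref{mod} now give
\[
\lambda\|P_\lambda Z\|_{\cS}\ls\min(\lambda,N)^{1/2}\big(\epsilon_\lambda+\min(1,N/\lambda)(Y+M)\big).
\]

This has two consequences. First, $\|P_\lambda Z\|_{\cS}\ls\lambda^{-1/2}(Y+M)$, which sums to the bound for $\|Z\|_{\cS}$. Second, by Plancherel's theorem in $y$ and Minkowski's inequality,
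\[
\frac1N\|\nabla_yZ\|_{\cS}^2\ls Y^2+\sum_\lambda\Big(\epsilon_\lambda^2+\min\Big(\frac\lambda N,\frac{N^2}{\lambda^2}\Big)(Y+M)^2\Big)\ls(Y+M)^2.
\]
Theorem \ref{Str} and \eqref{L2} give $\|\nabla_XZ\|_{\cS}\ls N^{1/2}Y$ directly, so $\nabla_xZ=\nabla_XZ-\nabla_yZ$ obeys the same bound as $\nabla_yZ$. Since $Z=Z^T$, this proves \eqref{L3}.

\medskip
\noindent\textbf{Step 4: proof of \eqref{L4}.}
Let $G=1_Ig$. By \eqref{mod}, $\|D_\delta G\|_{L^2(\R;L^2)}\ls\delta^{1/2}(Y+M)$ for $0<\delta\le1$. Together with \eqref{L1} and \eqref{L2}, this gives
\[
\big\||\partial_t|^{1/4}G\big\|_{L^2(\R;L^2)}+\big\||\nabla_X|^{1/2}G\big\|_{L^2(\R;L^2)}\ls Y+M.
\]
From \eqref{Bzeta},
\[
\|B(\zeta)-B(0)\|_{op}\ls\min(1,|\zeta|)\ls N^{-1/2}\big(|\tau|^{1/4}+|\Xi|^{1/2}\big).
\]
Let $\cB_0=W_1(-2\Delta_z)^{-1}W_2$. Using Plancherel's theorem and letting $\im\tau\downarrow0$, we obtain
\[
\|(1+\cB_0)g-g^\circ\|_{L^2_tL^2}=\|(\cB_0-\cB)g\|_{L^2_tL^2}\ls N^{-1/2}(Y+M).
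\]
Now integrate in $z$ against $V_2\psi_N$, where $\psi_N=\psi(N\cdot)$. This function is bounded in $L^2$, and $(1+\cB_0)^*(V_2\psi_N)=V_2$ because $\psi_N+(-2\Delta)^{-1}(W\psi_N)=1$. The result is \eqref{L4}. \qed

\section{Estimates for the nonlinear equations}

For fixed $N$, the nonlinearity in \eqref{HFB} is locally Lipschitz for $\phi\in L^2$, $\Gamma_p$ trace class and $\Lambda_p$ Hilbert--Schmidt. So there is a unique local solution, which depends continuously on the data. Given this solution, define bounded operators $u,s$ by the linear Bogoliubov equations
\[
\begin{gathered}
i\partial_tu=hu+K\bar s,\qquad i\partial_ts=hs+K\bar u,\\
s(0)=N^{-1/2}\sh(k(0)),\qquad u(0)=(N^{-1}+\Gamma_p(0))^{1/2}.
\end{gathered}
\]

\begin{lemma}\label{factor}
We have $ss^*=\Gamma_p$, $uu^*=N^{-1}+\Gamma_p$ and $su^T=us^T=\Lambda_p$.
\end{lemma}

\begin{proof}
The identities hold at $t=0$, since $\sh(2k)=2\sh(k)(1+\overline{\sh(k)}\sh(k))^{1/2}$. The operators $(G_1,G_2,G_3,G_4)=(ss^*,uu^*,su^T,us^T)$ solve the linear system
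\begin{align*}
i\partial_tG_1&=[h,G_1]+K\bar G_4-G_3\bar K,&i\partial_tG_3&=hG_3+G_3\bar h+K\bar G_2+G_1K,\\
i\partial_tG_2&=[h,G_2]+K\bar G_3-G_4\bar K,&i\partial_tG_4&=hG_4+G_4\bar h+K\bar G_1+G_2K.
\end{align*}
By \eqref{HFB}, so does $(\Gamma_p,N^{-1}+\Gamma_p,\Lambda_p,\Lambda_p)$. Since $U$ and $K$ are bounded operators, the solution is unique.
\end{proof}

By this lemma and conservation of mass, the solution of \eqref{HFB} is global.

The operator $u$ is not Hilbert--Schmidt, so we subtract its main part. Let $\cU$ be the unitary solution of $i\partial_t\cU=h\cU$, $\cU(0)=1$, and set
\[
w=u-N^{-1/2}\cU,\qquad\chi=s\,\cU^T.
\]
Then $w(0)w(0)^*\le s(0)s(0)^*$ and $|\chi|_{1,q}=|s|_{1,q}$. We also have
\begin{gather}
\Lambda_p=sw^T+N^{-1/2}\chi=ws^T+N^{-1/2}\chi^T,\label{split}\\
(i\partial_t+\Delta_x)\phi=U\phi+K\bar\phi-2(V*|\phi|^2)\phi=:F_\phi,\label{eqphi}\\
(i\partial_t+\Delta_x)w=Uw+K\bar s,\label{eqw}\\
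(i\partial_t+\Delta_x)s=Us+K\bar w+N^{-1/2}K\bar\cU.\label{eqs}
\end{gather}
The kernel $\Lambda$ solves \eqref{lin} with
\begin{equation}\label{F}
F=F_\phi\otimes\phi+U\Lambda_p+(K\bar s)s^T.
\end{equation}
We use the notation \eqref{defs} for this equation. Since $\bS Z=K$, the kernel $\chi^\circ=\chi-N^{-1/2}Z$ satisfies
\begin{equation}\label{eqchi}
\bS\chi^\circ=(Us+K\bar w)\cU^T+(U\chi^T)^T,\qquad\chi^\circ(0)=s(0).
\end{equation}

It suffices to prove our estimates for smooth solutions. Indeed, replace $\phi(0)$ by $P_{\le\lambda}\phi(0)$ and $s(0)$ by $P^x_{\le\lambda}P^y_{\le\lambda}s(0)$, which preserves \eqref{data}. All derivatives of $V$ are bounded, so Gronwall's inequality shows that $\phi,\Gamma,\Lambda,w,s,\chi$ are then smooth, with bounds depending on $N$, $\lambda$ and $T$. As $\lambda\to\infty$ the solutions converge locally uniformly in time, and our norms are lower semicontinuous.

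\begin{lemma}\label{coercive}
Let $\mathcal K(t)=\tr((1-\Delta)\Gamma(t))$. At each time,
\[
\|\rho\|_2\ls\mathcal K,\qquad|E|+\|g\|_2^2\ls\mathcal K+\|\rho\|_2^2,\qquad E\ge\frac\varepsilon2\tr(-\Delta\Gamma)-C\|\rho\|_2^2,
\]
where $\varepsilon\le1$ is as in \eqref{vcond}.
\end{lemma}

\begin{proof}
The first bound is Sobolev's inequality, since $\rho(x)=|\phi(x)|^2+\|s(x,\cdot)\|_2^2$.

Write $(N^{-1}+\Gamma_p)^{1/2}=N^{-1/2}+J$, so that $J\ge0$ and $J^2\le\Gamma_p$. By Lemma \ref{factor}, $u=(N^{-1/2}+J)O$ with $\|O\|_{op}=1$. Hence $\Lambda=\Lambda_1+N^{-1/2}\Lambda_2$, where $\Lambda_1=\Lambda_c+sO^TJ^T$ and $\Lambda_2=sO^T$ satisfy
\[
|\Lambda_1(x,y)|^2\le\rho(x)\rho(y),\qquad\|\nabla_x\Lambda_2\|_2^2\le\tr(-\Delta\Gamma).
\]
Now $\iint|V|\rho(x)\rho(y)\ls\|\rho\|_2^2$ and $\iint|W||\Lambda_2|^2\ls\|\nabla_x\Lambda_2\|_2^2$. With \eqref{rho2} this gives the second bound.

By scaling, \eqref{vcond} holds with $W$ in place of $v$. Applying it for fixed $y$, we get
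\[
\frac12\iint V|\Lambda|^2\ge-(1-\varepsilon)\|\nabla_x\Lambda_2\|_2^2-C\|\rho\|_2\|\nabla_x\Lambda_2\|_2-C\|\rho\|_2^2.
\]
The third bound follows from this, \eqref{energy} and \eqref{rho2}.
\end{proof}

From here through Lemma \ref{approx} we assume that
\begin{equation}\label{boot}
\|\rho\|_{L^\infty(I;L^2)}+\|\rho\|_{L^2(I;L^2)}\le L,
\end{equation}
and implicit constants may also depend on $C_0$ and $L$. The sign of $a$ plays no role yet, and $N\ge1$ is arbitrary. Define the following functions of time:
\begin{gather*}
r=|\phi|_4+|s|_4,\qquad\tilde r=r+|w|_4,\qquad m=\|g\|_2,\qquad m_1=\|\nabla_Xg\|_2,\\
R=|\phi|_{1,4}+|s|_{1,4}+|w|_{1,4}+|(\jx\chi)^T|_4.
\end{gather*}

\begin{theorem}\label{cond}
Assume \eqref{vcond}, \eqref{data} and \eqref{boot}. Then
\begin{gather*}
\|\jn\phi\|_{\cS}+\|\jx w\|_{\cS}+\|\jx\chi\|_{\Sxy}+\|\jx\chi^\circ\|_{L^2_tL^6_zL^2_X}\ls1,\\
Y+M+\|\tilde r\|_{L^8\cap L^\infty}+\|R\|_{L^{8/3}}+\|m\|_{L^4}+\|m_1\|_{L^2}\ls1.
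\end{gather*}
Moreover, all the estimates of Theorem \ref{main} hold on $I$.
\end{theorem}

\begin{proof}
By Lemma \ref{coercive} and the conservation laws, $\mathcal K\ls1$ on $I$ and $M\ls1$. By Lemma \ref{factor}, $\|Au\|_{op}^2=\|A(N^{-1}+\Gamma_p)A\|_{op}\le1+\mathcal K$. Thus
\begin{equation}\label{opb}
\|\jn\phi\|_2+\|\jx s\|_2+\|Au\|_{op}\ls1\quad\text{on }I.
\end{equation}
In particular $\|\jx A_y\Lambda(0)\|_2\ls1$. Also $\|r\|_{L^4\cap L^\infty}\ls1$, since $r^2\sim\|\rho\|_2$.

We first record the product estimates. For a kernel $G$,
\begin{equation}\label{conv}
\big((VG)f\big)(x)=\int V(z)\,G[z](x-z/2)\,f(x-z)\,dz.
\end{equation}
Hence $|(VG)f|_{4/3}\ls\|\Vh G\|_2|f|_4$ and $\nabla_x((VG)f)=(V\nabla_XG)f+(VG)\nabla_xf$. If $G=f_1f_2^T$, or $G=f_1\otimes f_2$, then H\"older's inequality gives
\begin{equation}\label{prod}
\begin{gathered}
\|G[z]\|_2\le|f_1|_4|f_2|_4,\\
\|\nabla_XG[z]\|_2+|z|^{-1}\|G[z]-G[0]\|_2\ls|f_1|_{1,4}|f_2|_4+|f_1|_4|f_2|_{1,4}.
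\end{gathered}
\end{equation}
Applying this to $\Gamma=\phi\otimes\bar\phi+s\bar s^T$, we obtain
\begin{equation}\label{UK}
\begin{aligned}
|Uf|_{4/3}&\ls r^2|f|_4,&\qquad|Uf|_{1,4/3}&\ls r^2|f|_{1,4}+rR|f|_4,\\
|Kf|_{4/3}&\ls m|f|_4,&|Kf|_{1,4/3}&\ls m|f|_{1,4}+m_1|f|_4.
\end{aligned}
\end{equation}
Multiplication by $V*|\phi|^2$ obeys the same bounds as $U$.

\smallskip
\emph{Step 1: the bound for $m$.} We have $A_y(U\Lambda_p)=(Us)(Au)^T$. So \eqref{F}, \eqref{opb} and \eqref{UK} give $|A_yF|_{4/3}\ls r^3+rm$. Since $\|r\|_{L^{24/5}}\ls1$, estimate \eqref{L1} on $[0,t]$ yields
\[
\|m\|_{L^2(0,t)}\ls1+\|rm\|_{L^{8/5}(0,t)}.
\]
As $\|r\|_{L^8}\ls1$, Lemma \ref{gron} gives $\|m\|_{L^2}\ls1$. Since $M\ls1$, also $\|m\|_{L^4}\ls1$.

\smallskip
\emph{Step 2: the bound for $\tilde r$.} By \eqref{eqw}, \eqref{S2} and \eqref{UK},
\[
\big\||w|_4\big\|_{L^8(0,t)}\ls1+\|m\|_{L^4}\|r\|_{L^8}+\big\|r^2|w|_4\big\|_{L^{8/3}(0,t)}.
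\]
Lemma \ref{gron} gives $\|\tilde r\|_{L^8}\ls1$.

\smallskip
\emph{Step 3: one derivative.} Put $\Omega=(\tilde r^2+m)R+\tilde rm_1$. By \eqref{UK},
\begin{multline}\label{Om}
|F_\phi|_{1,4/3}+|Us|_{1,4/3}+|Uw|_{1,4/3}\\
+|K\bar s|_{1,4/3}+|K\bar w|_{1,4/3}+|U(\jx\chi)^T|_{4/3}\ls\Omega.
\end{multline}
To estimate $Y$, we use a different representation of $\Lambda_p$ for each of the two forcing norms:
\begin{align*}
\jx A_y(U\Lambda_p)&=(\jx Us)(Au)^T,\\
A_x\jy(U\Lambda_p)&=(A_xUw)(\jx s)^T+N^{-1/2}A_xU(\jx\chi)^T.
\end{align*}
The other two terms of \eqref{F} are already products whose right factor is $\phi$ or $s^T$. By \eqref{opb} and \eqref{Om},
\[
|\jx A_yF|_{4/3}+|A_x\jy F|_{4/3}\ls\Omega.
\]
So on $[0,t]$ we have $Y\ls1+\|\Omega\|_{L^{8/5}(0,t)}$.

Let $\cZ(t)$ be the sum of $\|m_1\|_{L^2}$ and the four norms in the first line of the theorem, all taken over $[0,t]$. We apply \eqref{S1} to \eqref{eqphi} and \eqref{eqw}, and Theorem \ref{Str} to \eqref{eqchi}, in each case after applying $\jx$. We use \eqref{L2} for $m_1$ and \eqref{L3} for $\chi-\chi^\circ$. This gives
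\[
\cZ(t)\ls1+\|(\tilde r^2+m)R\|_{L^{8/5}(0,t)}+\|\tilde rm_1\|_{L^{8/5}(0,t)}.
\]
Here $\|R\|_{L^{8/3}(0,t)}\le\cZ(t)$, while $\|\tilde r^2+m\|_{L^4}+\|\tilde r\|_{L^8}\ls1$ by Steps 1 and 2. Lemma \ref{gron} gives $\cZ(T)\ls1$, and hence $Y\ls1$. The bound $\|\tilde r\|_{L^\infty}\ls1$ follows by Sobolev embedding.

\smallskip
\emph{Step 4: conclusion.} The kernels $\jx\jy\Gamma_p=(\jx s)(\jx s)^*$ and $\jx(sw^T)$ are products of two factors, each bounded in $\cS$ and hence in operator norm. So they are bounded in $\Sxy$. The same applies to $\Gamma_c$ and $\Lambda_c$. Now \eqref{split} bounds $\jx\Lambda_p$, and symmetry bounds $\jy\Lambda_p$.

Finally, $\|f(x,\cdot)\|_2$ depends only on $ff^*$. Therefore
\[
\|(\jx\Gamma^{1/2})(x,\cdot)\|_2^2=|\jn\phi(x)|^2+\|(\jx s)(x,\cdot)\|_2^2,
\]
and the two terms on the right are the same quantity for $\Gamma_c$ and $\Gamma_p$.
\end{proof}

\section{Estimates for $\sh(2k)$ and $\sh(k)$}

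Let $s^\sharp$ be the part of $s$ produced by the last term of \eqref{eqs}:
\[
(i\partial_t+\Delta_x)s^\sharp=N^{-1/2}K\bar\cU,\qquad s^\sharp(0)=0.
\]

\begin{lemma}\label{small}
Under the hypotheses of Theorem \ref{cond},
\[
\|s^\sharp\|_{\cS}\ls N^{-1/2},\qquad\|s\|_{\cS}+\|w\|_{\cS}\ls N^{-1/2}+\|s(0)\|_2,
\]
and \eqref{shest} holds on $I$.
\end{lemma}

\begin{proof}
The kernel $f=s^\sharp\cU^T$ solves $\bS(f-N^{-1/2}Z)=(Uf^T)^T$ with zero data. By Theorem \ref{Str}, \eqref{L3} and \eqref{UK}, on each interval $[0,t]$,
\[
\|f\|_{\Sxy}\ls N^{-1/2}+\big\|r^2|f^T|_4\big\|_{L^{8/5}}.
\]
Lemma \ref{gron} gives the first bound. Next, \eqref{eqw}, \eqref{eqs} and \eqref{S1} give, on $[0,t]$,
\[
\|s\|_{\cS}+\|w\|_{\cS}\ls N^{-1/2}+\|s(0)\|_2+\big\|(r^2+m)(|s|_4+|w|_4)\big\|_{L^{8/5}}.
\]
Lemma \ref{gron} gives the second bound. Finally, $\|u\|_{op}^2\le N^{-1}+\|s\|_2^2$. So Lemma \ref{factor} yields $\|\Lambda_p\|_{\Sxy}+\|\Gamma_p\|_{\Sxy}\ls N^{-1}+\|s(0)\|_2^2$. Multiplying by $N$ gives \eqref{shest}.
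\end{proof}

\section{The limiting system and estimates for the density}

Let $\mathfrak H=\mathbb C\oplus L^2_y\oplus L^2_y$, with inner product antilinear in the first slot. For $\Phi=(\Phi_0,\Phi_1,\Phi_2)\in\mathfrak H$ set
\begin{gather*}
\ell(\Phi)=\Phi_0^2+2\int\Phi_1\Phi_2\,dy,\qquad
\mathcal P(\Phi)=b\big(|\Phi|^4-|\Phi_0|^4\big)+4\pi a|\ell(\Phi)|^2,\\
\cN(\Phi)=2b|\Phi|^2\Phi-2b\big(|\Phi_0|^2\Phi_0,0,0\big)+8\pi a\,\ell(\Phi)\big(\bar\Phi_0,\bar\Phi_2,\bar\Phi_1\big).
\end{gather*}
Direct computation shows that
\begin{equation}\label{ham}
d\mathcal P(\Phi)=2\re\langle\cN(\Phi),\cdot\rangle,\qquad\langle\Phi,\cN(\Phi)\rangle=2\mathcal P(\Phi).
\end{equation}
We compare the $\mathfrak H$-valued function $\Phi^N=(\phi,w/\sqrt2,s/\sqrt2)$ with the solution of
\begin{equation}\label{lim}
(i\partial_t+\Delta_x)\Phi=\cN(\Phi),\qquad\Phi(0)=\Phi^N(0).
\end{equation}
Note that $\|\Phi(0)\|_{H^1_x}^2\le C_0$. When $\Phi_1=\Phi_2=0$, the system \eqref{lim} reduces to \eqref{GP}.

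\begin{lemma}\label{approx}
Under the hypotheses of Theorem \ref{cond}, for $f\in\{\phi,w,s\}$,
\begin{equation}\label{errs}
\begin{aligned}
\|Uf-2b\rho f\|_{\cS'}+\|(V*|\phi|^2-b|\phi|^2)\phi\|_{\cS'}&\ls N^{-1},\\
\|K\bar f-8\pi a\,\ell(\Phi^N)\bar f\|_{\cS'}&\ls N^{-1/2}.
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{almost}
\big\|(i\partial_t+\Delta_x)\big(\Phi^N-(0,0,s^\sharp/\sqrt2)\big)-\cN(\Phi^N)\big\|_{\cS'}\ls N^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa_G=\int V(z)G[z]\,dz$. We remove the two translations in \eqref{conv}, using $\int|z|^2|V|\ls N^{-2}$. This gives
\[
|(VG)f-\kappa_Gf|_{4/3}\ls N^{-1}\big(\|\Vh\nabla_XG\|_2|f|_4+\|\Vh G\|_2|f|_{1,4}\big).
\]
For $G=\Gamma$ or $G=\Lambda$ the right side is $O(N^{-1}\Omega)$, and $\|\Omega\|_{L^{8/5}}\ls1$. By \eqref{prod}, the functions $\kappa_\Gamma-b\rho$, $V*\rho-b\rho$ and $V*|\phi|^2-b|\phi|^2$ are $O(N^{-1}rR)$ in $L^2$. This proves the first line of \eqref{errs}.

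Since $\|\tilde r\|_{L^8}\ls1$, the second line will follow from
\begin{equation}\label{kappa}
\|\kappa_\Lambda-8\pi a\,\ell(\Phi^N)\|_{L^2_tL^2}\ls N^{-1/2}.
\end{equation}
By \eqref{split}, $\Lambda^\circ=G+N^{-1/2}\chi^\circ$ with $G=\Lambda_c+sw^T$, and $G[0]=\ell(\Phi^N)$. Lemma \ref{sob} and Theorem \ref{cond} give $\|\chi^\circ\|_{L^2_tL^\infty_zL^2_X}\ls1$. Using \eqref{prod} and $\|\tilde rR\|_{L^2}\ls1$, we get
\[
\|\Lambda^\circ[z]-\ell(\Phi^N)\|_{L^2_tL^2}\ls|z|+N^{-1/2}.
\]
Since $\int V(z)\psi(Nz)\,dz=8\pi a$, \eqref{kappa} now follows from \eqref{L4}.

To deduce \eqref{almost} from \eqref{eqphi}--\eqref{eqs}, it remains to replace $\rho$ by $|\Phi^N|^2$. Their difference is $\frac12d[0]$, where, by Lemma \ref{factor},
\[
d=ss^*-ww^*=N^{-1/2}(w\,\cU^*+\cU w^*).
\]
Thus $\|d\|_2\ls N^{-1/2}$, while $\|d[z]-d[0]\|_2\ls|z|\tilde rR$ by \eqref{prod}. Averaging over $|z|\le\eta$, we find
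\[
\|d[0]\|_2\ls\inf_{\eta>0}\big(\eta^{-3/2}N^{-1/2}+\eta\tilde rR\big)\ls N^{-1/5}(\tilde rR)^{3/5}.
\]
Since $\|\tilde rR\|_{L^{12/5}}\le\|\tilde r\|_{L^{24}}\|R\|_{L^{8/3}}\ls1$, we get $\|d[0]\|_{L^4_tL^2}\ls N^{-1/5}$. As $\Phi^N$ is bounded in $L^{8/3}_tL^4_x$, this gives $\|d[0]\Phi^N\|_{\cS'}\ls N^{-1/5}$.
\end{proof}

We now remove the assumption \eqref{boot}.

\begin{proposition}\label{stab}
Assume \eqref{vcond} and \eqref{data}. Suppose that the solution of \eqref{lim} exists on $I$ and that
\[
\|\Phi\|_{L^\infty_tH^1_x}+\|\Phi\|_{L^\infty_tL^4_x}+\|\Phi\|_{L^4_tL^4_x}\le C_1.
\]
There are $N_0$ and $C$, depending only on $v,C_0,C_1$, such that for $N\ge N_0$ the bound \eqref{boot} holds with $L=5(C_1+1)^2$, and $\|\Phi^N-\Phi\|_{\cS}\le CN^{-1/5}$.
\end{proposition}

\begin{proof}
Let $\mathcal X(T')$ be the left side of \eqref{boot} on $[0,T']$. It is continuous in $T'$, and $\mathcal X(0)<L$ because $\rho\le2|\Phi^N|^2$.

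Suppose $\mathcal X(T')\le L$. By \eqref{S1}, \eqref{almost} and Lemma \ref{small}, on every $[0,t]\subset[0,T']$,
\[
\|\Phi^N-\Phi\|_{\cS}\ls N^{-1/5}+\big\|(\tilde r^2+|\Phi|_4^2)\,|\Phi^N-\Phi|_4\big\|_{L^{8/5}}.
\]
Lemma \ref{gron} gives $\|\Phi^N-\Phi\|_{\cS}\ls N^{-1/5}$ on $[0,T']$. Both functions are bounded in $L^\infty_tH^1_x$. By interpolation, their difference is $O(N^{-1/20})$ in $L^\infty_tL^4_x$. It is also small in $L^{8/3}_tL^4_x$, and hence in $L^4_tL^4_x$.

For $N\ge N_0(v,C_0,C_1)$ we conclude that $\mathcal X(T')\le4(C_1+1)^2<L$. By continuity we may take $T'=T$.
\end{proof}

The last ingredient is the interaction Morawetz estimate of \cite{CKSTT}. It was adapted to vector valued equations in \cite{dS} and to the HFB system in \cite{CGMZ}. We include a version covering both of our applications.

\begin{lemma}\label{mor}
Let $\Phi(t,x)$ be a smooth Hilbert space valued solution of $(i\partial_t+\Delta)\Phi=G$, with $G$ smooth and $\langle\Phi,G\rangle$ real at every point. Let
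\[
\mathfrak f=2\re\langle\nabla\Phi,G\rangle-\nabla\langle\Phi,G\rangle.
\]
Suppose that $\int\nabla\Theta\cdot\mathfrak f\,dx\ge0$ for every convex $\Theta\in C^2$ with bounded first and second derivatives. Then
\[
\|\Phi\|_{L^4_tL^4_x}^4\ls\|\Phi\|^3_{L^\infty_tL^2_x}\|\nabla\Phi\|_{L^\infty_tL^2_x}.
\]
\end{lemma}

\begin{proof}
Let $n=|\Phi|^2$ and $j=\im\langle\Phi,\nabla\Phi\rangle$. Summing over repeated indices,
\[
\partial_tn=-2\nabla\cdot j,\qquad\partial_tj_k=\tfrac12\partial_k\Delta n-2\partial_l\re\langle\partial_k\Phi,\partial_l\Phi\rangle+\mathfrak f_k.
\]
Take $\Theta(t,x)=\int(|x-x'|-|x'|)n(t,x')\,dx'$. This function is convex and $\Delta^2\Theta=-8\pi n$. With $\theta_{kl}=\partial_k\partial_l|x|$,
\begin{multline*}
\frac d{dt}\int\nabla\Theta\cdot j=4\pi\int n^2+\int\nabla\Theta\cdot\mathfrak f\\
+2\iint\theta_{kl}(x-x')\big(\re\langle\partial_k\Phi,\partial_l\Phi\rangle(x)\,n(x')-j_k(x)j_l(x')\big)\,dx\,dx'.
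\end{multline*}
The matrix $(\theta_{kl})$ is nonnegative, and $|e\cdot j|^2\le n|e\cdot\nabla\Phi|^2$ for every vector $e$. So the double integral is nonnegative, as one sees by symmetrizing in $x$ and $x'$. Now integrate in time and use $|\int\nabla\Theta\cdot j|\le\|\Phi\|_2^3\|\nabla\Phi\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cond}, it suffices to prove \eqref{boot} for every $T$, with $L=L(v,C_0)$.

Since $b\ge8\pi a\ge0$, we have $\mathcal P\ge0$. The usual contraction argument for the cubic equation in $H^1(\R^3)$ \cite{Caz} applies unchanged to \eqref{lim}, and higher regularity persists. By \eqref{ham}, the quantities $\|\Phi\|_2^2$ and $\|\nabla\Phi\|_2^2+\int\mathcal P(\Phi)$ are conserved. Hence $\Phi$ is global and bounded in $H^1_x$ in terms of $v$ and $C_0$.

Again by \eqref{ham}, $\mathfrak f=-\nabla(\mathcal P(\Phi))$, so $\int\nabla\Theta\cdot\mathfrak f=\int\mathcal P(\Phi)\Delta\Theta\ge0$. Lemma \ref{mor} shows that the hypothesis of Proposition \ref{stab} holds for every $T$, with $C_1=C_1(v,C_0)$. This gives \eqref{boot} for $N\ge N_0$.

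Now let $v$ be radial and nonincreasing, and let $N\ge1$. Then $v\ge0$, so $\mathcal K$ and $\|\rho\|_2$ are bounded for all time by \eqref{rho2} and the conservation laws. Apply Lemma \ref{mor} to $\Phi=(\phi,s)$ and $G=(F_\phi,Us+K\bar u)$, for which $|\Phi|^2=\rho$. By Lemma \ref{factor}, $\langle\Phi(x'),G(x)\rangle$ is the kernel at $(x,x')$ of $U\Gamma+K\bar\Lambda-2(V*|\phi|^2)\Gamma_c$. Evaluating this kernel and its $x'$-gradient at $x'=x$, we find
\[
\langle\Phi,G\rangle=\int V(x-y)\rho_2\,dy,\qquad2\re\langle\nabla\Phi,G\rangle=\int V(x-y)\nabla_x\rho_2\,dy.
\]
Since $\rho_2$ is symmetric,
\[
\int\nabla\Theta\cdot\mathfrak f=-\frac12\iint\big(\nabla\Theta(x)-\nabla\Theta(y)\big)\cdot\nabla V(x-y)\,\rho_2\,dx\,dy.
\]
This is nonnegative, because $\rho_2\ge0$, $\Theta$ is convex, and $-\nabla V(z)$ is a nonnegative multiple of $z$. So \eqref{boot} holds for all $N\ge1$.
\end{proof}

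\begin{proof}[Proof of Theorem \ref{limit}]
We now know \eqref{boot} for every $T$. Lemma \ref{small} gives \eqref{shest}, as well as the bound for $\|\Gamma_p^{1/2}\|_{\cS}=\|s\|_{\cS}$.

Both $\rho-|\phi|^2$ and $\ell(\Phi^N)-\phi^2$ are $O(\tilde r|s|_4)$ in $L^2$. So \eqref{eqphi} and \eqref{errs} give
\[
\big\|(i\partial_t+\Delta)\phi-8\pi a|\phi|^2\phi\big\|_{\cS'}\ls N^{-1/2}+\|s\|_{\cS}\ls N^{-1/2}+\|s(0)\|_2.
\]
The function $(\varphi,0,0)$ solves the equation in \eqref{lim}, so $\|\varphi\|_{L^8_tL^4_x}\ls1$ by the previous proof. Estimating $\phi-\varphi$ by \eqref{S1} and Lemma \ref{gron}, as in Proposition \ref{stab}, we obtain \eqref{GPest}.
\end{proof}

\section{Remarks on sharpness}

\begin{proof}[Proof of Theorem \ref{converse}]
For each $\nu>0$, the equation $-\Delta Q+\nu Q=8\pi|a|Q^3$ has a positive Schwartz solution \cite[Chapter 8]{Caz}. By scaling we can choose $\nu$ so that $\|Q\|_2=1$. Take $\phi_0=Q$ and $k(0)=0$. Then $\Phi=(e^{i\nu t}Q,0,0)$ solves \eqref{lim}.

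Fix $T$. Proposition \ref{stab} gives $\|\phi-e^{i\nu t}Q\|_{\cS}+\|s\|_{\cS}\to0$ on $[0,T]$ as $N\to\infty$. By Lemma \ref{factor}, $\Gamma\to Q\otimes Q$ and $\Lambda\to e^{2i\nu t}Q\otimes Q$ in $L^2((0,T);L^6_xL^2_y)$. So the lower limit of each norm in the theorem is at least $T^{1/2}\|Q\|_6$. Since $T$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}[The number of derivatives]
Let $\alpha,\alpha'\ge0$, and let $e_\mu$ be $L^2$-normalized with Fourier support in $|\xi|\sim\mu$. The data $\phi(0)=0$, $s(0)=\mu^{-1}e_\mu\otimes e_\mu$ satisfy \eqref{data} uniformly in $\mu$ and $N$. For these data,
\[
\begin{gathered}
\Lambda(0)=\mu^{-1}(\mu^{-2}+N^{-1})^{1/2}e_\mu\otimes e_\mu,\\
\|\jx^\alpha\jy^{\alpha'}\Lambda(0)\|_2\gtrsim N^{-1/2}\mu^{\alpha+\alpha'-1}.
\end{gathered}
\]
Letting $\mu\to\infty$ shows that a bound for $\jx^\alpha\jy^{\alpha'}\Lambda$ under \eqref{data} requires $\alpha+\alpha'\le1$. Similarly, the data $\phi(0)=e_1+\mu^{-1}e_\mu$, $k(0)=0$ show that a bound for $\jx^\alpha\jy^{\alpha'}\Gamma$ requires $\alpha,\alpha'\le1$. Theorem \ref{main} covers both ranges in full.
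\end{remark}

\begin{remark}[The threshold $N_0$]
There are potentials satisfying \eqref{vcond} with $a>0$ and $v(0)<0$. To get one, subtract a small bump from a nonzero nonnegative potential that vanishes at the origin.

For such $v$, take $k(0)=0$ and $\phi(0,x)=N^{3/2}e(Nx)$, where $e\in C_0^\infty$ is $L^2$-normalized and supported in a sufficiently small ball. Then $E\le CN^2+\frac14v(0)N^3<0$ for all large $N$. By Lemma \ref{coercive}, $\|\rho(t)\|_2=|\Gamma^{1/2}(t)|_4^2$ is bounded below for all time, so $\|\Gamma^{1/2}\|_{\cS}=\infty$. These data satisfy \eqref{data} with $C_0\sim N^2$. Hence, for such potentials, $N_0$ in Theorem \ref{main} cannot be chosen independently of $C_0$.
\end{remark}

\end{document}
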